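\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.40in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Linear inviscid damping in a channel]{A short proof of pointwise linear inviscid damping in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Jia's theorem on the pointwise decay and asymptotics of the Euler equation linearized at a monotone shear flow in a periodic channel. Vorticity that vanishes at the walls is handled by one commutator estimate. The general case follows by applying a quadratic polynomial in the linearized operator.
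\end{abstract}

\maketitle

\section{Introduction}

A shear flow stretches a perturbation of its vorticity into thin filaments, and the perturbed velocity then decays although nothing is dissipated. For the Couette flow this was observed by Orr \cite{Orr}, and the optimal rates in Sobolev spaces are in Lin and Zeng \cite{LinZeng}. Zillinger \cite{Z1,Z2} treated monotone flows under a smallness condition, and showed that the walls of a channel limit the regularity of the solution. Wei, Zhang and Zhao \cite{WZZ1} removed the smallness condition and proved the optimal rates in $L^2$. Jia \cite{Jia} then obtained these rates in $L^\infty$, together with the leading asymptotics. For the nonlinear problem see \cite{BM,IJ,MZ}, and for recent pointwise results without monotonicity see \cite{BCJ}.

The proofs in \cite{WZZ1,Jia} differentiate solutions of the Rayleigh equation twice in the spectral parameter, and follow the resulting singularities at the critical layer and at the walls. Wei, Zhang and Zhu \cite{WZZhu} found a much simpler way to the $L^2$ rates, for flows with no eigenvalues at all. It is based on a space-time estimate and a commuting vector field, and is the simplest earlier proof known to us. A related method on $\T\times\R$ is due to Grenier, Nguyen, Rousset and Soffer \cite{GNRS}.

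Our purpose is to prove the whole of the main theorem of \cite{Jia}, with discrete eigenvalues allowed, by an argument that is shorter still. We start from the two tools of \cite{WZZhu} and add two observations. The first is that, if the vorticity vanishes at the walls, the vector field can be applied twice in one step, and every error term can be estimated at a fixed time. The second is that the general case reduces algebraically to this one. No derivative in the spectral parameter is taken, and no resolvent or space-time estimate for boundary traces is needed.

\subsection{The equation and the theorem}
Let $\T=\R/2\pi\Z$. On $\T\times[0,1]$, the Euler equation linearized at the flow $(b(y),0)$ is
\begin{equation}\label{main}
\partial_t\omega+b(y)\partial_x\omega-b''(y)\partial_x\psi=0,\qquad \Delta\psi=\omega,\qquad \psi|_{y=0,1}=0,
\end{equation}
and the velocity is $(-\partial_y\psi,\partial_x\psi)$. Write $\omega=\sum_k\omega_k(t,y)e^{ikx}$, and denote the coefficients of the initial vorticity $\omega_0$ by $\omega_0^k$. For $k\ne0$,
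\begin{equation}\label{Lk}
\partial_t\omega_k+ikL_k\omega_k=0,\qquad L_k:=b-b''\Delta_k^{-1},\qquad\Delta_k:=\partial_y^2-k^2,
\end{equation}
where $\Delta_k$ is inverted with Dirichlet conditions. Set $I:=b([0,1])$. As in \cite{Jia}, the hypotheses on the flow are:

\smallskip
(A1) $b\in C^4([0,1])$, and $b'$ has no zero in $[0,1]$.

(A2) For each $k\in\Z\setminus\{0\}$, the operator $L_k$ on $L^2(0,1)$ has no eigenvalue in $I$.
\smallskip

The operator $L_k$ is a compact perturbation of multiplication by $b$. By the analytic Fredholm theorem, its spectrum outside $I$ consists of isolated eigenvalues of finite multiplicity. The \emph{continuous spectral subspace} $\mathcal H_k\subset L^2(0,1)$ is the common kernel of their Riesz projections.

\begin{theorem}[{\cite[Theorem 1.1]{Jia}}]\label{thm}
Assume {\rm(A1)} and {\rm(A2)}. Let $\omega\in C([0,\infty);L^2)$ solve \eqref{main}, with $\omega_0\in H^3(\T\times[0,1])$, $\int_\T\omega_0\,dx=0$, and $\omega_0^k\in\mathcal H_k$ for all $k\neq0$. Define the profiles
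\begin{equation}\label{prof}
f(t,x,y):=\omega(t,x+b(y)t,y),\qquad\phi(t,x,y):=\psi(t,x+b(y)t,y).
\end{equation}
There are functions $F,\Psi$ on $\T\times[0,1]$, with $\|F\|_{L^\infty}+\|\Psi\|_{L^\infty}\lesssim\|\omega_0\|_{H^3}$, that have the following properties.

{\rm(1)} For all $t\ge0$,
\begin{align}
\|f(t)-F\|_{L^\infty}+\|\partial_y\phi(t)\|_{L^\infty}&\lesssim(1+t)^{-1}\|\omega_0\|_{H^3},\label{T1}\\
\|\phi(t)\|_{L^\infty}+\|\partial_x\phi(t)\|_{L^\infty}&\lesssim(1+t)^{-2}\|\omega_0\|_{H^3}.\label{T2}
\end{align}

{\rm(2)} If moreover $\omega_0|_{y=0,1}=0$, then as $t\to\infty$,
\begin{align}
\|\nabla_{x,y}f(t)-\nabla_{x,y}F\|_{L^\infty}&\to0,\label{T3}\\
\|t^2\phi(t)-\Psi\|_{L^\infty}+\|t\partial_y\phi(t)\|_{L^\infty}&\to0.\label{T4}
\end{align}
\end{theorem}

\begin{remark}
The proof identifies $\Psi$ as the solution of $|b'|^2\partial_x^2\Psi=F$ with mean zero in $x$. It also shows that $H^3$ can be replaced by $H^2$ in every assertion except \eqref{T3}.
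\end{remark}

\subsection{Idea of the proof}
Fix $k\geq1$, drop the index $k$, and use the time variable $\tau=kt$. The equation becomes
\begin{equation}\label{mode}
\partial_\tau\omega+iL\omega=0,\qquad\text{that is,}\qquad\partial_\tau f=ib''\phi,
\end{equation}
where $f=e^{i\tau b}\omega$, $\phi=e^{i\tau b}\psi$ and $\psi=\Delta_k^{-1}\omega$. If $f$ stays bounded in $H^2$, two integrations by parts give $\psi=O(\tau^{-2})$. Derivatives of $f$ correspond to the vector field
\begin{equation}\label{X}
X:=a\partial_y+i\tau=e^{-i\tau b}(a\partial_y)e^{i\tau b},\qquad a:=1/b'\in C^3([0,1]),
\end{equation}
which commutes with $\partial_\tau+ib$.

Suppose first that $\omega$ vanishes at the walls. Then $X^2\omega$ solves \eqref{mode} with two source terms, of size $\tau^{-2}\|f\|_{H^2}$ in $L^2$ and $\tau^{-1}\|f\|_{H^2}$ in $H^1$. The space-time estimate accepts sources in $L^1_\tau L^2+L^2_\tau H^1$, so for large times both terms can be absorbed. This bounds $f$ in $H^2$.

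For general data that bound is false \cite{Z2}. However, $L$ multiplies the boundary values of a function by $b(0)$ and $b(1)$. Hence
\[
g=(L-b(0))(L-b(1))\,\omega
\]
is another solution of \eqref{mode}, and it vanishes at the walls. To recover $\psi$ from $g$ we solve the Rayleigh equation at $c=b(0)$ and at $c=b(1)$. At these two values its singularity lies on a wall, where Hardy's inequality controls it.

Several ingredients are borrowed, although we prove all of them. Lemma \ref{LAP} is the limiting absorption principle, obtained by compactness as in \cite{WZZ2,Jia}. Lemma \ref{ST} is a variant of the space-time estimate in \cite[Section 2.1]{WZZhu}, and is an instance of Kato smoothing \cite{Kato}. Combining it with $X$ is the idea of \cite{WZZhu}. Decay was deduced from regularity of the profile in \cite{LinZeng}. Zillinger \cite{Z1,Z2} proved the $H^2$ bound for vanishing boundary data under his smallness condition, and we compute boundary values as he does, by testing against homogeneous solutions. The polynomial $(c-b(0))(b(1)-c)$ occurs as a weight in the spectral representation of \cite{WZZ1}. To our knowledge, the way the $H^2$ estimate is closed in Lemma \ref{H2} and the reduction in Lemma \ref{onemode} are new.

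The constants implicit in $\lesssim$ depend only on $b$. For functions of $y$, $\|\cdot\|$ is the norm of $L^2(0,1)$ and a prime denotes $\partial_y$. We set
\[
\lambda:=k+\tau,\qquad\|g\|_{H^m_k}^2:=\sum_{j=0}^mk^{2(m-j)}\|\partial_y^jg\|^2,
\]
and $H^{-1}_k$ is the dual of $H^1_0$ with the norm of $H^1_k$. Norms in $\tau$ are taken over $[0,\infty)$.

\section{Bounds for the operator $\Delta_k^{-1}$}\label{elliptic}

The estimates in this section hold at a fixed time, and do not use the evolution equation or (A2). We shall use the standard relations
\begin{equation}\label{basic}
\|g\|_{L^\infty}\lesssim k^{-1/2}\|g\|_{H^1_k},\qquad\|\Delta_k^{-1}g\|_{H^1_k}=\|g\|_{H^{-1}_k},\qquad\|\Delta_k^{-1}g\|_{H^2_k}\le\|g\|.
\end{equation}
The functions $\gamma_0(y)=\sinh (k(1-y))/\sinh k$ and $\gamma_1(y)=\sinh (ky)/\sinh k$ solve $\Delta_k\gamma_j=0$ and satisfy $\|\partial_y^m\gamma_j\|\lesssim k^{m-1/2}$ for $m\le2$. Subtracting $u(0)\gamma_0+u(1)\gamma_1$ from $u\in H^1$ gives
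\begin{equation}\label{dir}
\|u\|_{H^1_k}\lesssim\|\Delta_ku\|_{H^{-1}_k}+k^{1/2}\big(|u(0)|+|u(1)|\big).
\end{equation}
We have $\Delta_k^{-1}g(y)=-\int_0^1G(y,z)g(z)\,dz$, where
\[
G(y,z)=\frac{\sinh (k\min(y,z))\,\sinh (k(1-\max(y,z)))}{k\sinh k}.
\]
As a function of $z$, this kernel satisfies
\begin{equation}\label{G}
G_{zz}=k^2G-\delta_y,\qquad 0\le G\le\min(z,1-z),\qquad|G_z|\le1,\qquad k^2\int_0^1G\,dz\le1.
\end{equation}

If $u$ is absolutely continuous and $u(0)=u(1)=0$, then for $\tau>0$,
\begin{equation}\label{ibp}
\int_0^1e^{-i\tau b}u\,dz=\frac1{i\tau}\int_0^1e^{-i\tau b}(au)'\,dz.
\end{equation}
If $u'$ has finite total variation $\operatorname{Var}u'$, we can integrate by parts again. The boundary terms and the lower order terms are controlled by $\|u'\|_{L^\infty}$, which is at most $\operatorname{Var}u'$ because $u'$ has mean zero. Together with the trivial bound $\|u\|_{L^1}$, this gives for all $\tau\ge0$
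\begin{align}
\Big|\int_0^1e^{-i\tau b}u\,dz\Big|&\lesssim\lambda^{-1}\big(k\|u\|_{L^1}+\|u'\|_{L^1}\big),\label{osc1}\\
\Big|\int_0^1e^{-i\tau b}u\,dz\Big|&\lesssim\lambda^{-2}\big(k^2\|u\|_{L^1}+\operatorname{Var}u'\big).\label{osc2}
\end{align}

\begin{lemma}\label{point}
{\rm(i)} Let $g\in H^2\cap H^1_0$, and let $\beta$ be one of the functions $1$, $b-b(0)$, $b-b(1)$. Then
\[
\big\|\Delta_k^{-1}(e^{-i\tau b}g/\beta)\big\|_{L^\infty}\lesssim\lambda^{-2}\|g\|_{H^2}.
\]

{\rm(ii)} For fixed $k$, and uniformly for $g$ in compact subsets of $H^2\cap H^1_0$,
\[
\lim_{\tau\to\infty}\big\|\tau^2e^{i\tau b}\Delta_k^{-1}(e^{-i\tau b}g)+a^2g\big\|_{L^\infty}=0.
\]
\end{lemma}

\begin{proof}
(i) Normalize $\|g\|_{H^2}=1$ and put $v=g/\beta$. We claim that
\begin{equation}\label{v}
\|v\|_{L^\infty}+\|v'\|_{L^1}+\|\beta v''\|_{L^1}\lesssim1.
\end{equation}
This is clear if $\beta=1$. If $\beta=b-b(j)$, then $|g(z)|\lesssim|z-j|\approx|\beta(z)|$, so $v$ is bounded. The function $\beta^2v'=\beta g'-b'g$ vanishes at $j$ and has derivative $\beta g''-b''g$. Thus $|v'(z)|\lesssim|z-j|^{-1/2}$ by Cauchy--Schwarz. Finally $\beta v''=g''-2b'v'-b''v$, and \eqref{v} follows.

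Fix $y\in(0,1)$. The function $u=G(y,\cdot)v$ vanishes at $0$ and $1$, and
\begin{equation}\label{upp}
u''=-v(y)\delta_y+k^2Gv+2G_zv'+Gv''.
\end{equation}
Since $G\lesssim|\beta|$, \eqref{G} and \eqref{v} give $k^2\|u\|_{L^1}+\operatorname{Var}u'\lesssim1$. Now apply \eqref{osc2}.

(ii) Take $\beta=1$. Then $u'$ also vanishes at $0$ and $1$, so a second integration by parts in \eqref{ibp} produces no boundary term. By \eqref{upp},
\[
\tau^2\Delta_k^{-1}(e^{-i\tau b}g)(y)=-e^{-i\tau b(y)}a(y)^2g(y)+\int_0^1e^{-i\tau b}K_{y,g}\,dz,
\]
where $K_{y,g}=a^2(k^2Gg+2G_zg'+Gg'')+3aa'u'+(aa')'u$. The kernels $G$ and $G_z$ are bounded, and continuous off the diagonal. Hence $(y,g)\mapsto K_{y,g}$ is continuous from $[0,1]\times H^2$ to $L^1$. The last integral therefore tends to zero uniformly, because the Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1$.
\end{proof}

The next lemma says that $X^2$ almost commutes with $\Delta_k^{-1}$.

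\begin{lemma}\label{comm}
Let $f\in H^2\cap H^1_0$, $\omega=e^{-i\tau b}f$ and $\psi=\Delta_k^{-1}\omega$. Then
\begin{equation}\label{commest}
\|X\psi\|_{H^1_k}+\|X^2\psi-\Delta_k^{-1}X^2\omega\|_{H^1_k}\lesssim\lambda^{-1}\|f\|_{H^2_k}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|f\|_{H^2_k}=1$, and note that $\psi\in H^4$. Applying \eqref{osc1} to $u=g\bar v$ with $v\in H^1_0$ gives $\|e^{-i\tau b}g\|_{H^{-1}_k}\lesssim\lambda^{-1}\|g\|_{H^1_k}$. Taking $g=f$ and $g=af'$, we get
\begin{equation}\label{c1}
\|\psi\|_{H^1_k}+\|X\omega\|_{H^{-1}_k}\lesssim\lambda^{-1}.
\end{equation}

Let $j\in\{0,1\}$. Since $\gamma_jf$ vanishes at both walls, Green's formula and \eqref{osc2} give
\[
|\psi'(j)|=\Big|\int_0^1e^{-i\tau b}\gamma_jf\,dz\Big|\lesssim\lambda^{-2}\big(k^2\|\gamma_jf\|_{L^1}+\|(\gamma_jf)''\|_{L^1}\big)\lesssim k^{-1/2}\lambda^{-2}.
\]
At the walls $\psi=0$ and $\psi''=\omega+k^2\psi=0$, so there $X\psi=a\psi'$ and $X^2\psi=(aa'+2i\tau a)\psi'$. Consequently
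\begin{equation}\label{c2}
k^{1/2}\big(|X\psi(j)|+|X^2\psi(j)|\big)\lesssim\lambda^{-1}.
\end{equation}

The commutators
\begin{align*}
Q&:=[\Delta_k,X]=2a'\partial_y^2+a''\partial_y,\\
Q_1&:=[X,Q]=\big(2aa''-4(a')^2\big)\partial_y^2+(aa'''-3a'a'')\partial_y
\end{align*}
do not depend on $k$ or $\tau$. Their leading coefficients are $C^1$ and the others are continuous, so they map $H^1_k$ to $H^{-1}_k$ with norm $\lesssim1$. We have
\[
\Delta_kX\psi=X\omega+Q\psi,\qquad\Delta_k\big(X^2\psi-\Delta_k^{-1}X^2\omega\big)=2QX\psi+Q_1\psi.
\]
In view of \eqref{c1} and \eqref{c2}, applying \eqref{dir} to these two equations in turn proves \eqref{commest}.
\end{proof}

\section{Limiting absorption and the space-time estimate}

Define the Rayleigh operator $R_c:=\Delta_k-b''/(b-c)$. For $\operatorname{Im}c>0$ and $u\in H^1_0$, let
\begin{equation}\label{ell}
\ell_c(u):=\int_0^1\frac{u}{b-c}\,dy=-\int_0^1(au)'\log(b-c)\,dy,
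\end{equation}
with the principal logarithm. The map $c\mapsto\log(b-c)\in L^2$ extends continuously to the closed upper half plane, because these functions converge almost everywhere and are locally bounded in $L^4$. For real $c$ its value is $\log|b-c|-i\pi\mathbf 1_{\{b<c\}}$, and we define $\ell_c$ by the last expression in \eqref{ell}.

Take $u=g\bar v$ with $g\in H^1$ and $v\in H^1_0$. By \eqref{basic}, $\|u'\|\lesssim k^{-1/2}\|g\|_{H^1_k}\|v\|_{H^1_k}$. Using the second integral in \eqref{ell} when $\operatorname{dist}(c,I)\le1$ and the first otherwise, we obtain
\begin{equation}\label{div}
\Big\|\frac g{b-c}\Big\|_{H^{-1}_k}\lesssim\frac{k^{-1/2}}{1+\operatorname{dist}(c,I)}\|g\|_{H^1_k},\qquad\operatorname{Im}c>0.
\end{equation}
We also recall Hardy's inequality: if $u\in H^1$ and $u(y_0)=0$, then
\begin{equation}\label{hardy}
\big\|u/(b-b(y_0))\big\|\lesssim\|u'\|.
\end{equation}

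\begin{lemma}\label{LAP}
There is $\epsilon_0>0$ such that, for all $k\ge1$ and $\eta\in H^1_0$,
\begin{equation}\label{lap}
\|\eta\|_{H^1_k}\lesssim\|R_c\eta\|_{H^{-1}_k}\qquad\text{if}\quad0<\operatorname{Im}c\le\epsilon_0\quad\text{or}\quad c\in\{b(0),b(1)\}.
\end{equation}
\end{lemma}

\begin{proof}
First, $L$ has no real eigenvalue. Those in $I$ are excluded by (A2). If $Lw=cw$ with $c\in\R\setminus I$, then $\zeta=(\Delta_k^{-1}w)/(b-c)\in H^1_0$ solves $((b-c)^2\zeta')'=k^2(b-c)^2\zeta$. Testing with $\bar\zeta$ gives $\zeta=0$.

Suppose that the bound for $0<\operatorname{Im}c\le\epsilon_0$ fails for every $\epsilon_0$. Then there are $k_n$, $c_n$, $\eta_n$ with $\operatorname{Im}c_n\to0^+$, $\|\eta_n\|_{H^1_{k_n}}=1$ and $\|R_{c_n}\eta_n\|_{H^{-1}_{k_n}}\to0$. By \eqref{basic} and \eqref{div}, $k_n$ and $c_n$ are bounded. Along a subsequence, $k_n=k$, $c_n\to c\in\R$, and $\eta_n\to\eta$ uniformly and weakly in $H^1_0$.

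By \eqref{ell}, $\ell_{c_n}(u_n)\to\ell_c(u)$ whenever $u_n\to u$ weakly in $H^1_0$. Testing $R_{c_n}\eta_n$ with $\bar\eta_n$ therefore gives
\[
\ell_c\big(b''|\eta|^2\big)=-1.
\]
In particular $\eta\ne0$. If $c=b(y_0)\in I$, the imaginary part of the left side is $\pm\pi(ab''|\eta|^2)(y_0)$, so $(b''\eta)(y_0)=0$. Thus $w:=b''\eta/(b-c)$ belongs to $L^2$, by \eqref{hardy} if $c\in I$ and trivially otherwise. For $v\in H^1_0$, dominated convergence gives
\[
\ell_c(b''\eta\bar v)=\lim_{\epsilon\to0^+}\ell_{c+i\epsilon}(b''\eta\bar v)=\int_0^1w\bar v\,dy.
\]
Testing $R_{c_n}\eta_n$ with $\bar v$ now shows that $\Delta_k\eta=w$. Hence $w\ne0$ and $Lw=cw$, a contradiction.

Finally, for $j\in\{0,1\}$ we have $R_{b(j)+i\epsilon}\eta\to R_{b(j)}\eta$ in $H^{-1}_k$ as $\epsilon\to0^+$, by \eqref{hardy} and dominated convergence. This gives the two remaining cases.
\end{proof}

An eigenfunction $w$ of $L$ with nonreal eigenvalue $c$ satisfies $R_c\Delta_k^{-1}w=0$, and $L$ commutes with complex conjugation. Thus $L$ has no eigenvalue with $|\operatorname{Im}c|\le\epsilon_0$, and only finitely many in all. It follows that $\mathcal H_k$ is invariant under $L$, and that the restriction of $L$ to $\mathcal H_k$ has its spectrum in $I$. Cauchy's formula, on contours close to $I$, gives
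\begin{equation}\label{subexp}
\|e^{-i\tau L}g\|\le C_{k,\epsilon}\,e^{\epsilon\tau}\|g\|\qquad\text{for all }g\in\mathcal H_k,\ \epsilon>0.
\end{equation}

We next record two estimates for free transport:
\begin{equation}\label{smooth}
\Big\|\int_0^\infty e^{isb}h(s)\,ds\Big\|\lesssim\|h\|_{L^2_\tau H^1_k},\qquad\|e^{-i\tau b}g\|_{L^2_\tau H^{-1}_k}\lesssim\|g\|.
\end{equation}
The second is dual to the first. For the first, we may take $h$ compactly supported in time. Put $H(c,y)=\int_0^\infty e^{isc}h(s,y)\,ds$. The change of variable $c=b(y)$ and Plancherel's theorem give
\[
\int_0^1|H(b(y),y)|^2\,dy\lesssim\int_\R\|H(c,\cdot)\|_{L^\infty}^2\,dc\lesssim\int_\R\|H(c,\cdot)\|_{H^1_k}^2\,dc=2\pi\|h\|_{L^2_\tau H^1_k}^2.
\]

In the following lemma $w$ need not take values in $\mathcal H_k$. Growing modes are excluded instead by the qualitative assumption $w\in L^2_\tau L^2$. This matters because $X$ need not preserve $\mathcal H_k$.

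\begin{lemma}\label{ST}
Let $0<\epsilon\le\epsilon_0$, and suppose that $w\in C^1([0,\infty);L^2)\cap L^2_\tau L^2$ solves $(\partial_\tau+iL+\epsilon)w=h_1+h_2$. Then, uniformly in $k$ and $\epsilon$,
\begin{equation}\label{st}
\|w\|_{L^\infty_\tau L^2}+\|\Delta_k^{-1}w\|_{L^2_\tau H^1_k}\lesssim\|w(0)\|+\|h_1\|_{L^1_\tau L^2}+\|h_2\|_{L^2_\tau H^1_k}.
\end{equation}
\end{lemma}

\begin{proof}
Call the right side $E$, and assume that it is finite. Put $\eta=\Delta_k^{-1}w$ and $h=h_2+ib''\eta$. Both belong to $L^2_\tau H^1_k$, and $(\partial_\tau+ib+\epsilon)w=h_1+h$. By Duhamel's formula $w=p+q$, where
\begin{align*}
p(\tau)&=e^{-(\epsilon+ib)\tau}w(0)+\int_0^\tau e^{-(\epsilon+ib)(\tau-s)}h_1(s)\,ds,\\
q(\tau)&=\int_0^\tau e^{-(\epsilon+ib)(\tau-s)}h(s)\,ds.
\end{align*}
Minkowski's inequality and \eqref{smooth} give
\begin{equation}\label{pq}
\|p\|_{L^\infty_\tau L^2}+\|p\|_{L^2_\tau H^{-1}_k}\lesssim E,\qquad\|q\|_{L^\infty_\tau L^2}\lesssim E+\|\eta\|_{L^2_\tau H^1_k}.
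\end{equation}
Take the Fourier transform $\widehat u(\xi)=\int_0^\infty e^{i\xi\tau}u(\tau)\,d\tau$, in the $L^2$ sense, and set $c=\xi+i\epsilon$. Then $\widehat q=\widehat h/(i(b-c))$, so $\Delta_k\widehat\eta=\widehat p+\widehat q$ becomes
\[
R_c\widehat\eta=\widehat p+\frac{\widehat h_2}{i(b-c)}\qquad\text{for almost every }\xi.
\]
By \eqref{lap} and \eqref{div}, $\|\widehat\eta\|_{H^1_k}\lesssim\|\widehat p\|_{H^{-1}_k}+\|\widehat h_2\|_{H^1_k}$. Plancherel's theorem gives $\|\eta\|_{L^2_\tau H^1_k}\lesssim E$, and then \eqref{pq} gives \eqref{st}.
\end{proof}

\section{Regularity of the profile}

By \eqref{basic}, $L$ is bounded on $H^2_k$ uniformly in $k$. Moreover
\begin{equation}\label{wall}
(Lg)(j)=b(j)g(j),\qquad j\in\{0,1\}.
\end{equation}
Hence a solution of \eqref{mode} with data in $H^2\cap H^1_0$ is a $C^1$ function of $\tau$ with values in that space.

\begin{lemma}\label{H2}
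Let $\omega$ solve \eqref{mode} with $\omega(0)\in\mathcal H_k\cap H^2\cap H^1_0$. Then
\begin{equation}\label{h2}
\sup_{\tau\ge0}\|f(\tau)\|_{H^2_k}\lesssim\|\omega(0)\|_{H^2_k},
\end{equation}
and $f(\tau)$ converges in $H^2$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Normalize $\|\omega(0)\|_{H^2_k}=1$.

{\bf Step 1: a polynomial bound.} By \eqref{subexp}, Lemma \ref{ST} applies to $e^{-\epsilon\tau}\omega$ with no source. Letting $\epsilon\to0$, we find $\|f(\tau)\|\lesssim\|\omega(0)\|\le k^{-2}$. By \eqref{mode} and \eqref{basic},
\[
\|\partial_\tau f\|_{H^2_k}\lesssim(1+\tau)^2\|\psi\|_{H^2_k}\lesssim(1+\tau)^2,
\]
and therefore
\begin{equation}\label{poly}
\|f(\tau)\|_{H^2_k}\lesssim(1+\tau)^3.
\end{equation}

{\bf Step 2: the uniform bound.} Let $w=X^2\omega=e^{-i\tau b}(a\partial_y)^2f$. Since $\|f'\|^2\le\|f\|\,\|f''\|$,
\begin{equation}\label{equiv}
\|f\|_{H^2_k}\approx\|w\|+k^2\|f\|.
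\end{equation}
As $X$ commutes with $\partial_\tau+ib$, we have $(\partial_\tau+ib)w=iX^2(b''\psi)$. By the Leibniz rule, this is $(\partial_\tau+iL)w=h_1+h_2$ with
\[
h_1=ia(ab''')'\psi,\qquad h_2=2iab'''X\psi+ib''\big(X^2\psi-\Delta_k^{-1}X^2\omega\big).
\]
The coefficient in $h_1$ is bounded, and those in $h_2$ are $C^1$. Lemma \ref{point}(i) and Lemma \ref{comm} therefore give
\begin{equation}\label{src}
\|h_1\|\lesssim\lambda^{-2}\|f\|_{H^2_k},\qquad\|h_2\|_{H^1_k}\lesssim\lambda^{-1}\|f\|_{H^2_k}.
\end{equation}

For $0<\epsilon\le\epsilon_0$, put $m(\tau)=e^{-\epsilon\tau}\|f(\tau)\|_{H^2_k}$ and $M=\sup_\tau m(\tau)$. By \eqref{poly}, $M$ is finite and Lemma \ref{ST} applies to $e^{-\epsilon\tau}w$. With \eqref{equiv} and \eqref{src}, it yields for every $T\ge1$
\[
M+\|e^{-\epsilon\tau}\Delta_k^{-1}w\|_{L^2_\tau H^1_k}\lesssim1+\|\lambda^{-2}m\|_{L^1_\tau}+\|\lambda^{-1}m\|_{L^2_\tau}\lesssim T^3+T^{-1/2}M.
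\]
Here we used \eqref{poly} for $\tau\le T$, and $m\le M$ for $\tau\geq T$. Fix $T$ large, depending only on $b$, and absorb the last term. Letting $\epsilon\to0$ proves \eqref{h2}, and also shows that $\Delta_k^{-1}w\in L^2_\tau H^1_k$.

{\bf Step 3: convergence.} We have
\[
\partial_\tau(a\partial_y)^2f=e^{i\tau b}h_1+e^{i\tau b}\big(h_2+ib''\Delta_k^{-1}w\big).
\]
By Step 2, $h_1\in L^1_\tau L^2$ and the expression in parentheses belongs to $L^2_\tau H^1_k$. The first bound in \eqref{smooth}, applied on time intervals $[\tau_1,\tau_2]$, shows that $(a\partial_y)^2f$ is Cauchy in $L^2$ as $\tau\to\infty$. So is $f$, since $\|\partial_\tau f\|\lesssim\lambda^{-2}$ by Lemma \ref{point}(i). Thus $f$ converges in $H^2$.
\end{proof}

\section{Proof of the main theorem}

We first treat a single mode, now with arbitrary boundary values.

\begin{lemma}\label{onemode}
Let $\omega$ solve \eqref{mode} with $\omega(0)\in\mathcal H_k\cap H^2$, and put $N=\|\omega(0)\|_{H^2_k}$. Then
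\begin{equation}\label{m1}
\|\partial_y^m\phi(\tau)\|_{L^\infty}\lesssim\lambda^{m-2}N,\qquad m\in\{0,1,2\},
\end{equation}
and there is a continuous function $F$ with
\begin{equation}\label{m2}
\|f(\tau)-F\|_{L^\infty}\lesssim\lambda^{-1}N,\qquad\|F\|_{L^\infty}\lesssim k^{-1}N.
\end{equation}
If in addition $\omega(0)\in H^1_0$, then
\begin{equation}\label{m3}
\lim_{\tau\to\infty}\Big[\|\tau^2\phi+a^2F\|_{L^\infty}+\|\tau\phi'\|_{L^\infty}\Big]=0.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $N=1$.

{\bf Step 1: decay of $\psi$.} The function $g=(L-b(0))(L-b(1))\omega$ solves \eqref{mode}. Its initial value lies in $\mathcal H_k$, has norm $\lesssim1$ in $H^2_k$, and vanishes at both walls by \eqref{wall}. Lemma \ref{H2} gives $\|e^{i\tau b}g\|_{H^2_k}\lesssim1$. By Lemma \ref{point}(i), the functions
\[
\chi_j:=\Delta_k^{-1}\frac{g}{b-b(j)},\qquad j\in\{0,1\},
\]
satisfy $\|\chi_j\|_{L^\infty}\lesssim\lambda^{-2}$. Define $\psi_j:=\Delta_k^{-1}(L-b(1-j))\omega$, so that
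\begin{equation}\label{split}
\psi=\frac{\psi_1-\psi_0}{b(1)-b(0)}.
\end{equation}
The identity $(L-b(j))\Delta_k\psi_j=g$ says that $R_{b(j)}\psi_j=\Delta_k\chi_j$. Equivalently,
\[
R_{b(j)}(\psi_j-\chi_j)=\frac{b''\chi_j}{b-b(j)}.
\]
Test functions in $H^1_0$ vanish at $j$, so by \eqref{hardy} the right side has norm $\lesssim\|\chi_j\|$ in $H^{-1}_k$. Lemma \ref{LAP} now gives $\|\psi_j-\chi_j\|_{H^1_k}\lesssim\lambda^{-2}$. By \eqref{basic} and \eqref{split},
\begin{equation}\label{decay}
\|\psi\|_{L^\infty}\lesssim\lambda^{-2}.
\end{equation}

{\bf Step 2: proof of \eqref{m1} and \eqref{m2}.} Integrating $\partial_\tau f=ib''\phi$ and using \eqref{decay} gives \eqref{m2}, since $\|\omega(0)\|_{L^\infty}\lesssim k^{-3/2}$. Hence $\psi''=\omega+k^2\psi$ satisfies $\|\psi''\|_{L^\infty}\lesssim1$. By Taylor's formula, for $u\in C^2([0,1])$ and $0<\delta\le1/2$,
\begin{equation}\label{taylor}
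\|u'\|_{L^\infty}\le\delta^{-1}\sup_{|y-z|\le\delta}|u(y)-u(z)|+\delta\|u''\|_{L^\infty}.
\end{equation}
Taking $u=\psi$ and $\delta=1/(2\lambda)$ gives $\|\psi'\|_{L^\infty}\lesssim\lambda^{-1}$. Now \eqref{m1} follows by differentiating $\phi=e^{i\tau b}\psi$.

{\bf Step 3: proof of \eqref{m3}.} If $\omega(0)\in H^1_0$, then $f(\tau)\to F$ in $H^2$ by Lemma \ref{H2}. The set $\{f(\tau):\tau\ge0\}\cup\{F\}$ is thus compact in $H^2\cap H^1_0$, and Lemma \ref{point}(ii) shows that $\tau^2\phi\to-a^2F$ uniformly. Fix $\sigma>0$, and apply \eqref{taylor} to $u=\tau\phi$ with $\delta=\sigma/\tau$. For large $\tau$, \eqref{m1} gives
\[
\|\tau\phi'\|_{L^\infty}\lesssim\sigma^{-1}\sup_{|y-z|\le\sigma/\tau}\big|\tau^2\phi(\tau,y)-\tau^2\phi(\tau,z)\big|+\sigma.
\]
The supremum tends to zero, because $\tau^2\phi$ converges uniformly to a continuous function. Since $\sigma$ is arbitrary, \eqref{m3} follows.
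\end{proof}

\subsection{Proof of Theorem \ref{thm}}
The mode $k=0$ vanishes for all time. The operator $L_k=L_{-k}$ commutes with complex conjugation, so negative $k$ reduce to positive $k$ by conjugating \eqref{Lk}. The Fourier coefficients of the profiles \eqref{prof} are $f_k=e^{iktb}\omega_k$ and $\phi_k=e^{iktb}\psi_k$. Let $N_k=\|\omega_0^k\|_{H^2_{|k|}}$. By Cauchy--Schwarz and Parseval's identity,
\begin{equation}\label{sum}
\sum_{k\ne0}|k|^{-1}N_k\lesssim\|\omega_0\|_{H^2},\qquad\sum_{k\ne0}N_k\lesssim\|\omega_0\|_{H^3}.
\end{equation}
Lemma \ref{onemode}, with $\lambda=|k|(1+t)$, provides functions $F_k$ such that
\begin{equation}\label{modes}
\begin{split}
\|F_k\|_{L^\infty}&+(1+t)\big(\|f_k(t)-F_k\|_{L^\infty}+\|\partial_y\phi_k(t)\|_{L^\infty}\big)\\
&+(1+t)^2|k|\,\|\phi_k(t)\|_{L^\infty}\lesssim|k|^{-1}N_k.
\end{split}
\end{equation}
Define
\[
F(x,y):=\sum_{k\ne0}F_k(y)e^{ikx},\qquad\Psi(x,y):=-\sum_{k\ne0}\frac{F_k(y)}{k^2|b'(y)|^2}\,e^{ikx}.
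\]
Summing \eqref{modes} gives the bounds on $F$ and $\Psi$, and proves \eqref{T1} and \eqref{T2}.

Suppose now that $\omega_0|_{y=0,1}=0$, so that $\omega_0^k\in H^1_0$ for every $k$. By \eqref{m3}, each Fourier mode of $t^2\phi-\Psi$ and of $t\partial_y\phi$ tends to zero uniformly. By \eqref{modes}, these modes are bounded by a constant times $|k|^{-1}N_k$, so \eqref{T4} follows by dominated convergence for series. Finally, Lemma \ref{H2} and \eqref{basic} show that
\[
|k|\,\|f_k(t)-F_k\|_{L^\infty}+\|\partial_yf_k(t)-\partial_yF_k\|_{L^\infty}
\]
tends to zero for each $k$, and is bounded by a constant times $N_k$. Dominated convergence and the second bound in \eqref{sum} give \eqref{T3}. \qed

\end{document}
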